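\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,float,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\title{Optimal Separation of Repeats in Words Avoiding\\ Large Squares and Fractional Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2003, Shallit determined the pairs $(l,p)$ for which an infinite binary word can avoid both squares $yy$ with $|y|\ge l$ and powers of exponent greater than $p$. We show that in every such case one can also keep equal subwords of each large length $n$ at distance at least $\lambda^n$, and that this is possible exactly when $\lambda$ is less than the growth rate of the language. We also characterize the separations that can be achieved uniformly beyond a prescribed minimum period. The proofs apply to every exponentially growing language defined by forbidding repetitions, including Dejean's threshold languages.
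\end{abstract}

\section{Introduction}

A word of length $\alpha q$ with period $q$ is an {\it $\alpha$-power}. Thus {\tt onion} is a $\frac53$-power, and {\tt bonbon} is a $2$-power, or {\it square}. Entringer, Jackson, and Schatz \cite{EJS} found an infinite binary word without large squares, and Dekking \cite{Dek} found one that has no cubes either.

Say that a word {\it avoids $(l,p^+)$} if it contains no square of period at least $l$ and no $\alpha$-power with $\alpha>p$. Shallit \cite{Sha}, using a result with Karhum\"aki \cite{KS}, proved that an infinite binary word avoiding $(l,p^+)$ exists precisely when
\begin{equation}\label{range}
l=3,\ p\ge 3;\qquad 4\le l\le 6,\ p\ge \tfrac52;\qquad\text{or}\qquad l\ge7,\ p\ge\tfrac73 .
\end{equation}
He also showed that in these cases the number of finite words avoiding $(l,p^+)$ grows exponentially. We write $\gamma(l,p)>1$ for the growth rate, that is, the limit of the $n$'th root of the number of such words of length $n$. In the last case of (\ref{range}) we also allow $l=\infty$. Later Ochem \cite{Och} gave smaller morphisms, by a method that also excludes long powers of certain fixed exponents below $2$. Badkobeh and Crochemore \cite{Bad,BC} minimized the number of distinct squares.

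How much more can these words avoid? Write $x[a,b)=x_a\cdots x_{b-1}$. A {\it repeat of length $n\ge 1$ at distance $q\ge1$} in $x$ is an equality
$$x[i,i+n)=x[i+q,i+q+n).$$
Its two {\it copies} may overlap. It amounts to a $(1+n/q)$-power of period $q$, so squares are the case $n=q$. For an infinite word $x$, let $d_x(n)$ be the least distance of a repeat of length $n$. There are two natural questions.
\begin{itemize}
\item How fast can $d_x(n)$ grow if $x$ avoids $(l,p^+)$?
\item If distances below a minimum period $s$ are disregarded, which repeats can be avoided, uniformly in $s$?
\end{itemize}

We answer both. The second answer involves the tower $t_0=1$, $t_{j+1}=2^{t_j}$. For a nondecreasing function $g\ge1$ on the positive integers, put
$$\sigma_j=\max_{t_j\le n<t_{j+1}}\frac{\lg g(n)}{n},\qquad S(g)=\sum_{j\ge0}\sigma_j ,$$
where $\lg=\log_2$. For example, $S(g)$ is finite if $\lg g(n)=O(n/\log\log n)$, and infinite if $g(n)=\lambda^n$ with $\lambda>1$. Table~\ref{summary} gives an overview.

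\begin{table}[H]
\centering
\begin{tabular}{|l|c|c|}
\hline
to be avoided together with $(l,p^+)$ & avoidable & unavoidable\\
\hline
repeats with $n$ large and $q<\lambda^n$ & $\lambda<\gamma(l,p)$ & $\lambda\ge\gamma(l,p)$\\
\hline
repeats with $n$ large and $s\le q\le s\,g(n)$, & $S(g)<\infty$ & $S(g)=\infty$\\
uniformly in $s$ & & \\
\hline
powers of period $\ge s$ and exponent $\ge 1+C/s$ & $C$ large & $C\le 1/2$\\
\hline
\end{tabular}
\caption{Overview of the results}\label{summary}
\end{table}

\begin{theorem}\label{main}
Let $(l,p)$ satisfy {\rm(\ref{range})}, and let $\gamma=\gamma(l,p)$.
\begin{itemize}
\item[(a)] For $1<\lambda<\gamma$ there is an infinite binary word $x$ avoiding $(l,p^+)$ such that $d_x(n)\ge\lambda^n$ for all large $n$.
\item[(b)] Every infinite binary word $x$ avoiding $(l,p^+)$ has $\limsup_n d_x(n)^{1/n}<\gamma$.
\item[(c)] If $S(g)<\infty$, there is an $n_0$ with the following property. For every integer $s\ge1$, some infinite binary word avoiding $(l,p^+)$ has no repeat of length $n\ge n_0$ at a distance $q$ with $s\le q\le s\,g(n)$.
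\item[(d)] If $S(g)=\infty$, there is no such $n_0$.
\end{itemize}
\end{theorem}

In the words of (a), every power of large period $q$ has exponent at most $1+(\log_\lambda q)/q$, where Shallit's theorem gives an exponent less than $2$.

We use little about the constraint $(l,p^+)$. Let $\Sigma$ be an alphabet of $k$ letters, and let $L$ be the set of words over $\Sigma$ with no subword in a set $F$. Call $L$ {\it repetition-defined} if, for some $\delta\in(0,1)$, all but finitely many $f\in F$ contain a repeat of length at least $\delta|f|$. The words avoiding $(l,p^+)$ form such a language, with $\delta=1/2$. So Theorem~\ref{main} is a case of the following.

\begin{theorem}\label{general}
Let $L$ be a repetition-defined language with growth rate $\gamma>1$. Then {\rm(a)--(d)} hold for the infinite words over $\Sigma$ whose subwords all lie in $L$.
\end{theorem}

The closest earlier results concern words with no constraint on their short repetitions. For $L=\{0,1\}^*$, part (a) is a theorem of Beck \cite{Beck}; see also Schroeder and Weil \cite{SW}. For $L=\Sigma^*$ and $g(n)=n$, part (c) is essentially Rumyantsev's bound \cite{Rum} on the generalized repetition threshold of Ilie, Ochem, and Shallit \cite{IOS}. Such words can be passed through suitable morphisms, but a morphism of length $N$ replaces $\lambda$ by its $N$'th root. To reach $\gamma$ we instead splice together typical words of $L$ itself. To our knowledge, the criterion in (c) and (d) is new even for $L=\Sigma^*$.

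\section{Splicing typical words}\label{splice}

From now on $L,F,\delta,\gamma$ are as in Theorem~\ref{general}. Whenever we take a length parameter large, it is understood that every longer $f\in F$ contains a repeat of length at least $\delta|f|$.

We often {\it cut} a repeat. Suppose each copy of a repeat of length $n$ is split by at most $j$ marked points. Then it contains a repeat at the same distance, of length at least $n/(2j+1)$, with neither copy split.

Let $X$ be the set of two-sided infinite words whose subwords lie in $L$, and let $T$ be the shift. The entropy of $X$ is $\log\gamma$. Indeed, by compactness, for each $n$ there is an $m$ such that the middle $n$ letters of any word of $L$ of length $n+2m$ occur in $X$. If $X$ has $N$ subwords of length $n$, it follows that $L$ has at most $k^{2m}N^j$ words of length $jn+2m$, so $\gamma^n\le N$. Hence $X$ carries an ergodic measure of entropy $\log\gamma$ \cite[Chapter 8]{Wal}. The same reasoning applies to any infinite language closed under taking subwords.

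Fix any ergodic measure $\mu$ on $X$ of entropy $h=\log\gamma>0$. For a finite word $w$, write $\mu(w)$ for the probability that $x[0,|w|)=w$. We start with a uniform form of the Shannon--McMillan--Breiman theorem, which follows from Breiman's proof.

\begin{lemma}\label{smb}
There are a subset $G$ of the support of $\mu$, with $\mu(G)\ge3/4$, and a function $\Delta(r)=o(r)$, such that
$$\bigl|\log\mu(x[a,b))+h(b-a)\bigr|\le\Delta(r)\qquad(x\in G,\ -r\le a\le b\le r).$$
\end{lemma}

\begin{proof}
Let $I_j(x)=-\log\mu(x_0\mid x_{-j}\cdots x_{-1})$. It is standard that $I_j$ converges almost everywhere to a function $I$ of integral $h$, and that $\sup_jI_j$ is integrable \cite[Section 13]{Bil}. Put $\psi_J=\sup_{j\ge J}|I_j-I|$, so that $\int\psi_J\to0$. We have
$$-\log\mu(x[a,b))=\sum_{a\le i<b}I_{i-a}(T^ix).$$
This differs from $\sum_{a\le i<b}I(T^ix)$ by at most
$$\sum_{|i|\le r}\psi_J(T^ix)+J\max_{|i|\le r}\psi_0(T^ix).$$
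For almost every $x$, the ergodic theorem shows that the last expression is $2r\int\psi_J+o(r)$, and that $\sum_{a\le i<b}I(T^ix)=h(b-a)+o(r)$ uniformly in $a,b$. Let $J\to\infty$ and apply Egorov's theorem.
\end{proof}

Thus long stretches of a word in $G$ are hard to predict. Let $-r\le a\le b\le b+t\le r$, let $Z\subseteq\Sigma^{b-a}$, and let $\varphi:Z\to\Sigma^t$ be any map. Then
\begin{equation}\label{predict}
\mu\{x\in G:\ x[a,b)\in Z,\ x[b,b+t)=\varphi(x[a,b))\}\le e^{-ht+2\Delta(r)}\sum_{z\in Z}\mu(z),
\end{equation}
because each $z$ that contributes satisfies $\mu(z\varphi(z))\le e^{-ht+2\Delta(r)}\mu(z)$.

\begin{lemma}\label{robust}
We can shrink $G$, keeping $\mu(G)\ge1/2$, so that for every $\eps>0$ there are $\eta>0$ and $r_0$ with the following property. If $x\in G$ and $r\ge r_0$, then no word obtained from $x[-r,r)$ by inserting at most $\eta r$ letters has a repeat of length at least $\eps r$.
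\end{lemma}

\begin{proof}
It suffices to treat $\eps=1/i$ for $i=1,2,\ldots$. Specify the inserted letters, their positions, and the starting positions of the two copies of a repeat of length $\lceil\eps r\rceil$. The number of choices is at most
$$(3r)^2\sum_{j\le\eta r}\binom{3r}{j}k^j\le e^{h\eps r/4},$$
if $\eta\le\eps/2$ is small enough and $r$ is large. The letters of $x$ in the second copy form a subword $x[b,b+t)$ with $t\ge\eps r/2$. The second copy of a repeat at a given distance is determined by what precedes it, so $x[b,b+t)$ is a function of $x[-r,b)$. By (\ref{predict}), the points of $G$ that fail for this $r$ have measure at most $e^{-h\eps r/4+2\Delta(r)}$. Choose $r_0$ so that the sum over $r\ge r_0$ is at most $2^{-i-2}$, and remove these points.
\end{proof}

Let $x*y$ be the word that agrees with $x$ at negative positions and with $y$ elsewhere. We say the pair $(x,y)$ {\it fits} if $x*y\in X$. The next lemma is the key step.

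\begin{lemma}\label{fit}
For every $\eps>0$ there is a set $E\subseteq G$ of positive measure such that a pair of independent points with law $\nu=\mu(\,\cdot\mid E)$ fits with probability at least $1-\eps$.
\end{lemma}

\begin{proof}
Let $m$ be large. By averaging, there is a word $u$ of length $2m$ for which the set $E=\{x\in G:x[-m,m)=u\}$ has $\mu(E)\ge\mu(u)/2>0$. For $x,y\in E$, the word $x*y$ agrees with $x$ on $(-\infty,m)$ and with $y$ on $[-m,\infty)$. So an occurrence of some $f\in F$ in $x*y$ covers $[-m,m)$, has length $r>2m$, and lies within $[-r,r)$.

Take a repeat of length at least $\delta r$ in $f$ and cut it at $m$. We get a repeat of length $t=\lceil\delta r/3\rceil$ with each copy on one side of $m$. By Lemma~\ref{robust}, the copies are on different sides. Hence $y[b,b+t)=x[a,a+t)$ for some $-r\le a<m\le b\le r-t$.

Fix $x,a,b$, and apply (\ref{predict}) to $y[-m,b+t)$, with $\varphi$ constant and $Z$ the set of words of length $b+m$ beginning with $u$. The equality has $\nu$-probability at most $2e^{-ht+2\Delta(r)}$. So the pair fails to fit with probability at most
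$$\sum_{r>2m}4r^2e^{-h\delta r/3+2\Delta(r)},$$
which tends to $0$ as $m\to\infty$.
\end{proof}

As in Katok's construction of horseshoes \cite{Kat}, we now use orbit segments that begin and end in a good set. Put $E_N=E\cap T^{-N}E$. A {\it random piece of size $M$} is a pair $(x,N)$, with $M\le N<2M$, whose law is proportional to $1_{E_N}(x)\,d\mu(x)$. By the ergodic theorem, both averages
$$\frac1M\sum_{M\le N<2M}1_E(T^{\pm N}x)$$
tend to $\mu(E)$ in $L^1$ as $M\to\infty$. Consequently
\begin{equation}\label{mass}
\sum_{M\le N<2M}\mu(E_N)=(1+o(1))M\mu(E)^2,
\end{equation}
and the laws of $x$ and of $T^Nx$ both tend to $\nu$ in total variation. Hence, for independent random pieces $(x,N)$ and $(x',N')$, the pair $(T^Nx,x')$ fits with probability at least $1-\eps-o(1)$. When it does, $x[0,N)\,x'[0,N')\in L$.

\begin{lemma}\label{blocks}
Let $K,J\ge2$ be integers. For every large $M$ there are words $w_1,\ldots,w_K$ with lengths in $[M,2M)$, and a set $A\subseteq G$ of positive measure, such that for all $y\in A$:
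\begin{itemize}
\item[(i)] the words $w_iw_j$ $(i\ne j)$, $y[-M,0)\,w_i$, and $w_i\,y[0,M)$ belong to $L$;
\item[(ii)] no word of length at least $M/J$ has two different occurrences in the list
$$w_1,\ \ldots,\ w_K,\ y[-JM,JM).$$
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{fit} with $\eps=1/(2K(K+1))$. Independently choose random pieces $(x^{(i)},N_i)$ of size $M$ and a point $y$ with law $\nu$. Put $w_i=x^{(i)}[0,N_i)$. Condition (i) follows if $K(K+1)$ pairs fit, so it has probability at least $1/2-o(1)$.

By Lemma~\ref{robust}, condition (ii) cannot fail within one member of the list. For two independent points with law $\nu$, the probability of a common subword of length $\lceil M/J\rceil$ within $[-JM,JM)$ is, by Lemma~\ref{smb}, at most
$$(2JM)^2e^{-hM/J+\Delta(JM)}/\mu(E)=o(1).$$
So (i) and (ii) hold together with positive probability. By Fubini's theorem we can fix the pieces so that they hold for a set of $y$ of positive measure.
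\end{proof}

\section{Proofs of the negative results}

For (b), we show that a word with optimal separation would allow us to construct more words of $L$ than there are.

\begin{proof}[Proof of (b)]
Suppose $\limsup d_x(n)^{1/n}\ge\gamma$. The first $d_x(n)$ subwords of length $n$ of $x$ are distinct, so the subwords of $x$ have growth rate $\gamma$. We may therefore choose $\mu$ in Section~\ref{splice} so that every subword of a point of its support is a subword of $x$.

Let $\eta$ be given by Lemma~\ref{robust} for $\eps=\delta$. Take integers $K\ge4/\delta$ and $J\ge\max(3/\delta,\,4(K+1)/\eta)$. Apply Lemma~\ref{blocks} with a large $M$ for which $d_x(M)>2KM$, and put
$$c=w_1w_2\cdots w_Kw_1,\qquad R=\lceil2|c|/\eta\rceil .$$
The word $c$ has a repeat of length $M$ at distance less than $2KM$, so it does not occur in $x$, nor in any point of $G$.

\medskip\noindent{\it Claim.} Let $y\in G$. Insert $c$ before finitely many positions $i$ with $T^iy\in A$, any two at least $R$ apart. Then the resulting word lies in $X$.

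\medskip
Suppose it contains $f\in F$, of length $r$. Then $f$ meets an inserted copy of $c$. After shifting, this copy is inserted at $0$ and $y\in A$. Altogether $f$ meets at most $1+r/R$ inserted copies.

Case 1: $r\ge R$. Then $f$ occurs in a word obtained from $y[-r,r)$ by inserting at most $2r|c|/R\le\eta r$ letters. This contradicts Lemma~\ref{robust}.

Case 2: $r<R$. Then $r\le JM$, and $f$ occurs in
$$y[-JM,0)\cdot w_1\cdot w_2\cdots w_K\cdot w_1\cdot y[0,JM).$$
Each displayed part has length at least $M$, so $r>M$ by Lemma~\ref{blocks}(i). Take a repeat in $f$ of length $n\ge\delta r$. Any portion of it of length $\lceil\delta M\rceil$ can be cut to a repeat of length at least $\delta M/3\ge M/J$ with each copy inside one part. By Lemma~\ref{blocks}(ii), these copies must lie at the same offset in the two parts $w_1$. It follows that the distance is at least $KM$, and so $n\ge\delta r\ge\delta KM\ge4M$. But then the first copy has a portion of length $M$ disjoint from the first $w_1$, a contradiction. This proves the claim.

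\medskip
Let $\rho=\mu(A)/2$ and let $n$ be large. By the ergodic theorem, the points $y\in G$ with $T^iy\in A$ for at least $\rho n$ indices $i\in[0,n)$ have measure at least $1/4$. By Lemma~\ref{smb}, they give at least $e^{hn-\Delta(n)}/4$ different words $y[0,n)$. Fix one $y$ for each such word.

Let $0<\eps\le\rho/(4R)$ and $j=\lfloor\eps n\rfloor$. For each $y$, the number of sets of $j$ insertion positions in $[0,n)$ permitted by the claim is at least
$$\frac{(\rho n-2Rj)^j}{j!}\ge\Bigl(\frac{\rho}{2\eps}\Bigr)^j .$$
Each choice turns $y[0,n)$ into a word $z\in L$ of length $n+j|c|$. Every occurrence of $c$ in $z$ meets an inserted one, so $z$ has at most $2|c|j$ occurrences of $c$. Knowing which of them were inserted determines both $y[0,n)$ and the positions. Hence each $z$ arises at most $4^{|c|j}$ times. Comparing with the growth rate of $L$ and letting $n\to\infty$, we get
$$h(1+\eps|c|)\ge h+\eps\log\frac{\rho}{2\eps\,4^{|c|}} .$$
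This is false for small $\eps$.
\end{proof}

Part (d) holds for arbitrary words over $\Sigma$. It rests on the fact that words of low complexity have few long subwords even when taken all together; compare Mauduit and Moreira \cite{MM}.

\begin{proof}[Proof of (d)]
Suppose $S(g)=\infty$ and $n_0$ exists. The sum of the $\sigma_j$ diverges over some residue class of $j$ modulo $3$. Take lengths attaining these maxima, and discard the first few. This gives integers $m_i\ge\max(n_0,2^i)$, for $i\ge1$, with
$$m_{i+1}\ge m_ik^{m_i},\qquad\sum_i\frac{\lg g(m_i)}{m_i}=\infty .$$
Fix $I$, let $s=m_I$, and let $x$ be a word as in (c) for this $s$. Put $H_i=\lceil g(m_i)/3\rceil$ and $B=H_1\cdots H_I$. Consider the $B$ blocks $x[2bs,(2b+1)s)$, where $0\le b<B$. If blocks $b<b'$ share a subword of length $m_i$, we get a repeat at a distance between $s$ and $3(b'-b)s$. This forces $b'-b\ge H_i$. So for $i\le I$, each word of length $m_i$ occurs in at most $B/H_i$ blocks.

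We define families $\mathcal B_1\supseteq\cdots\supseteq\mathcal B_I$ of blocks with $|\mathcal B_i|\ge2^{1-i}B$, starting with all the blocks. Let $N_i$ be the number of words of length $m_i$ occurring in blocks of $\mathcal B_i$. On average, a block of $\mathcal B_i$ has at most $2^{i-1}N_i/H_i$ distinct subwords of this length. At least half of the blocks therefore have at most $2^iN_i/H_i$, and these form $\mathcal B_{i+1}$.

There are at most $2^{k^{m_i}}$ possibilities for the set of subwords of length $m_i$ of a block. A subword of length $m_{i+1}$ is a product of members of this set, followed by fewer than $m_i$ letters. Hence
$$N_{i+1}\le2^{k^{m_i}}k^{m_i}\,(2^iN_i/H_i)^{m_{i+1}/m_i},$$
and so
$$\frac{\lg N_{i+1}}{m_{i+1}}\le\frac{\lg N_i}{m_i}-\frac{\lg g(m_i)}{m_i}+\frac{i+4}{m_i}.$$
Since $N_1\le k^{m_1}$ and $N_I\ge1$, summing gives
$$\sum_{i<I}\frac{\lg g(m_i)}{m_i}\le\lg k+\sum_{i\ge1}\frac{i+4}{2^i}.$$
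As $I$ is arbitrary, this is a contradiction.
\end{proof}

\section{Proof of (a)}

In this section we concatenate random pieces and, following Beck, apply the Lov\'asz local lemma. We use it in the following form. Suppose each of finitely many events $B$ depends on $v(B)\ge 1$ members of a family of independent variables, and put $\xi_B=2^{v(B)}\Pr(B)$. If, for each variable, the $\xi_B$ of the events depending on it sum to at most $1/2$, then all the events can be avoided. This follows from \cite[Lemma 5.1.1]{AS}, because the product of $1-\xi_{B'}$ over the events $B'$ sharing a variable with $B$ is at least $2^{-v(B)}$.

\begin{proof}[Proof of (a)]
Fix $\lambda<\lambda_1<\gamma$. Apply Lemma~\ref{fit} with $\eps=1/512$, and let $M$ be large. Take independent random pieces $(x,N_0)$ and $(x',N_1)$ of size $M$. With probability at least $1-4\eps$, both $(T^{N_0}x,x')$ and $(T^{N_1}x',x)$ fit. By Markov's inequality, the conditional probability of failure given $(N_0,N_1)$ exceeds $16\eps$ with probability at most $1/4$. By (\ref{mass}), each of the two events $\mu(E_{N_i})<\mu(E)^2/8$ has probability at most $1/4$. So we can fix $N_0,N_1$ for which none of these three things happens.

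Let $z=w_0w_1w_2\cdots$, where the blocks $w_i$ are independent, and $w_i$ is distributed as $x[0,N)$ under $\mu(\,\cdot\mid E_N)$, with $N=N_{i\bmod2}$. We wish to avoid two kinds of events:
\begin{itemize}
\item $w_iw_{i+1}\notin L$, for $i\ge0$;
\item $z[b,b+n)=z[b-q,b-q+n)$, for $n\ge\delta M$ and $1\le q\le\min(b,\lambda^n)$.
\end{itemize}
An event of the first kind has probability at most $16\eps$. These events contribute at most $2\cdot4\cdot16\eps=1/4$ to the sum at any block.

For an event of the second kind, reveal the blocks from left to right. Suppose a block has $t$ letters in $[b,b+n)$. Given the earlier blocks, the event prescribes these letters as a function of the preceding letters of the same block. By (\ref{predict}), they take the prescribed values with conditional probability at most
$$8\mu(E)^{-2}e^{-ht+2\Delta(2M)}.$$
An interval of length $n$ meets at most $n/M+2\le3n/(\delta M)$ blocks. So the event has probability at most
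$$\exp\Bigl(-hn+\frac{3n}{\delta M}\bigl(2\Delta(2M)+\log(8\mu(E)^{-2})\bigr)\Bigr)\le\lambda_1^{-n},$$
provided $M$ is large. It depends on at most $6n/(\delta M)$ blocks. For given $n$, a block is involved in at most $2(2M+n)\lambda^n\le6n\lambda^n/\delta$ such events. Their total contribution at a block is therefore at most
$$\sum_{n\ge\delta M}\frac{6n}{\delta}\Bigl(2^{6/(\delta M)}\frac{\lambda}{\lambda_1}\Bigr)^n,$$
which is less than $1/4$ for large $M$.

By the local lemma and compactness, some $z$ avoids all the events. Then $d_z(n)>\lambda^n$ for $n\ge\delta M$. It remains to see that no $f\in F$ occurs in $z$. If $|f|\le M$, it would occur in some $w_iw_{i+1}\in L$. If $|f|>M$, it would contain a repeat of length $n\ge\delta|f|$ at distance at most $n/\delta\le\lambda^n$. Both are impossible.
\end{proof}

\section{Proof of (c)}

We first solve the problem over a larger alphabet, and then return to $L$ using the blocks of Lemma~\ref{blocks}. Dividing the positions into intervals of length $s$, and filling each with periodic layers, is an idea of Rumyantsev \cite{Rum}. Here each layer is a periodically repeated segment of Beck's word, so that one layer serves an exponentially wide range of lengths.

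\begin{lemma}\label{base}
For every $C\ge1$ there is a $K\ge 2$ with the following property. If $S(g)<\infty$, there is an $n_1$ such that, for every $s\ge1$, some infinite word $u$ over $K$ letters satisfies $d_u(n)>Cn$ for all $n\ge1$, and has no repeat of length $n\ge n_1$ at a distance in $[s,s\,g(n)]$.
\end{lemma}

\begin{proof}
By Beck's theorem, or by (a) with $F=\emptyset$, there is a binary word $\beta$ with $d_\beta(n)\ge2^{n/2}$ for all large $n$. Choose an integer $Q$ such that $\max(Q,d_\beta(n))>Cn$ for all $n\ge1$, and let $K=8Q$.

Put $\tau_j=\sigma_j+\sigma_{j+1}+1/t_j$ and $P_j=t_{j+1}^2$. Choose $j_0$ with $\sum_{j\ge j_0}\tau_j\le1/200$. For $j\ge j_0$, let $D_j$ be the power of $2$ with
$$100\tau_j\le1/D_j<200\tau_j .$$
Since $\sum1/D_j\le1$, Kraft's theorem gives a binary prefix code with lengths $\lg D_j$. Reading its words as low-order binary digits, we get pairwise disjoint residue classes $r_j\bmod D_j$, with $0\le r_j<D_j$.

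The letter $u_i$ has four components. The first three are $i\bmod Q$, the bit $\beta_i$, and the parity of $\operatorname{ord}_2(i+1)$, where $\operatorname{ord}_2$ is the $2$-adic valuation. If $i=r_j+aD_j$ for some $j\ge j_0$, the fourth is the letter of $\beta$ at position
$$\lfloor i/s\rfloor P_j+(a\bmod P_j).$$
Otherwise the fourth component is $0$. The first two components give $d_u(n)>Cn$.

Suppose $u$ has a repeat of length $n$ at a distance $q\in[s,s\,g(n)]$, where $n$ is large in terms of $g$ alone. Let $j\ge j_0$ satisfy $t_j^2\le n<P_j$. Then $t_j\le n<t_{j+2}$, so $\lg g(n)\le(\sigma_j+\sigma_{j+1})n\le n/4$. The second component gives $q\ge2^{n/2}$, and hence $s\ge2^{n/4}\ge n$. Also $n\ge2D_j$, since $D_j\le t_j/100$.

Next, $D_j$ divides $q$. Otherwise let $v=\operatorname{ord}_2(q)$, so that $2^{v+2}\le2D_j\le n$. The first copy then contains a position $i$ with $\operatorname{ord}_2(i+1)=v+1$. But $\operatorname{ord}_2(i+q+1)=v$, so the third components differ.

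The first copy contains at least $n/(2D_j)$ positions $i=r_j+aD_j$. Cut this sequence of positions wherever $\lfloor i/s\rfloor$ or $\lfloor(i+q)/s\rfloor$ changes, and wherever $a$ or $a+q/D_j$ reaches a multiple of $P_j$. Since $n\le s$ and $n<P_j$, there are at most four cuts. The fourth component now gives a repeat in $\beta$ of length
$$n'\ge\frac{n}{10D_j}\ge10\tau_jn\ge10t_j .$$
Its copies lie in intervals $[bP_j,(b+1)P_j)$ and $[b'P_j,(b'+1)P_j)$ with $1\le b'-b\le g(n)+1$. So its distance is at most $3g(n)P_j$, and
$$5\tau_jn\le n'/2\le\lg\bigl(3g(n)P_j\bigr)\le\lg g(n)+4t_j\le4\tau_jn,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of (c)]
Take $K$ from Lemma~\ref{base} with $C=8/\delta$. Apply Lemma~\ref{blocks} with this $K$, with $J=\lceil3/\delta\rceil$, and with a fixed large $M$. For an infinite word $u$ over $\{1,\ldots,K\}$, put $z=w_{u_0}w_{u_1}\cdots$.

We claim that a repeat in $z$ of length $n\ge\delta M$ at distance $q$ yields a repeat in $u$ of length $n'$ at distance $q'$, where
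\begin{equation}\label{descent}
n'\ge\frac{n}{8M},\qquad\frac{q}{2M}\le q'\le\frac qM .
\end{equation}
Call a block of $z$ {\it matched} if its translate by $q$ is exactly another block, coming from the same letter. By Lemma~\ref{blocks}(ii), a block is matched if it shares with the first copy an interval of length at least $M/J$ whose translate lies within one block. Cutting the first $\lceil\delta M\rceil$ letters of the repeat shows that some block is matched. In the same way, every block contained in the first copy is matched. If $n\ge8M$, there are at least $n/(2M)-2\ge n/(8M)$ blocks of the latter kind. So in every case there is a run of at least $n/(8M)$ consecutive matched blocks. It gives a repeat in $u$ at some distance $q'$, and $q$ is the total length of $q'$ blocks. This proves (\ref{descent}).

Let $g'(n)=2g(8Mn)$. For large $j$ and $t_j\le n<t_{j+1}$ we have $8Mn<t_{j+2}$, so
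$$\frac{\lg g'(n)}{n}\le\frac1{t_j}+8M(\sigma_j+\sigma_{j+1}).$$
Thus $S(g')<\infty$. Let $n_1$ be given by Lemma~\ref{base} for $g'$, and put $n_0=8Mn_1$. Given $s$, let $u$ be the word of that lemma for $g'$ and $s'=\lceil s/(2M)\rceil$.

Adjacent letters of $u$ differ, so by Lemma~\ref{blocks}(i) no $f\in F$ with $|f|\le M$ occurs in $z$. A longer $f$ would contain a repeat with $n\ge\delta M$ and $q\le n/\delta$. Then (\ref{descent}) gives $q'\le Cn'$, which is impossible. So all subwords of $z$ lie in $L$.

Finally, suppose $z$ has a repeat with $n\ge n_0$ and $s\le q\le s\,g(n)$. Then (\ref{descent}) gives $n'\ge n_1$ and
$$s'\le q'\le s\,g(n)/M\le s'g'(n'),$$
contrary to the choice of $u$.
\end{proof}

\section{Consequences and numerical values}

The last level of Shallit's hierarchy is unchanged when squares are replaced by powers of any exponent in $(1,2]$.

\begin{corollary}\label{alpha}
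There is a constant $C$ such that, for $1<\alpha\le2$ and every integer $s\ge C/(\alpha-1)$, some infinite binary word avoids $(7,\frac73^+)$ together with all powers of period at least $s$ and exponent at least $\alpha$. No infinite binary word avoiding the latter powers also avoids all exponents $\ge\frac73$. For $s\le1/(2(\alpha-1))$, no infinite binary word avoids the latter powers at all.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main}(c) with $g(n)=n$, and let $C=n_0$. A power of period $q\ge s$ and exponent at least $1+C/s$ gives a repeat of length $n\ge Cq/s$. Then $n\ge n_0$ and $q\le sn$, which is excluded. The second statement holds because infinite binary words avoiding all exponents $\ge\frac73$ contain arbitrarily large squares \cite{KS}. For the third we argue as in \cite{Rum}: two of the letters at positions $0,s,2s$ are equal, and this gives a power of exponent at least $1+1/(2s)$.
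\end{proof}

The same argument gives the last row of Table~\ref{summary} for every pair in (\ref{range}). We have not determined the best constant $C$, and the proof gives no numerical value for it.

Over $k\ge3$ letters, let $\mathrm{RT}(k)$ be Dejean's repetition threshold, so that $\mathrm{RT}(3)=7/4$, $\mathrm{RT}(4)=7/5$, and $\mathrm{RT}(k)=k/(k-1)$ for $k\ge5$. The words with no exponent greater than $\mathrm{RT}(k)$ form a repetition-defined language. Its growth rate $\gamma_k$ exceeds $1$ by \cite{Och,KR,TS,CMR} and, for even $k$ from $12$ to $26$, by the recent preprint \cite{Gru}. Theorem~\ref{general} therefore gives the following.

\begin{corollary}
Let $k\ge3$ and $\lambda>1$. An infinite word $x$ over $k$ letters with no exponent greater than $\mathrm{RT}(k)$, and with $d_x(n)\ge\lambda^n$ for all large $n$, exists if and only if $\lambda<\gamma_k$.
\end{corollary}

In particular, the exponents of long subwords of a threshold word can tend to $1$, for every $k\ge3$. Tunev \cite{Tun} has proposed a construction of threshold words whose long subwords have exponent close to $1$ for certain alphabet sizes.

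Finally, Shur \cite{Shur} has computed $\gamma(\infty,p)$ to high accuracy. For example, he places $\gamma(\infty,\frac73)$ between $1.2206318$ and $1.2206448$. With his bounds, Theorem~\ref{main} gives Table~\ref{values}. The words in its middle column automatically avoid all sufficiently large squares.

\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|}
\hline
power avoided & $\lambda$ attainable & $\lambda$ not attainable\\
\hline
$(7/3)^+$ & $1.2206$ & $1.2207$\\
$(5/2)^+$ & $1.3662$ & $1.3664$\\
$3^+$ & $1.7951$ & $1.7952$\\
\hline
\end{tabular}
\caption{Infinite binary words with $d_x(n)\ge\lambda^n$ for all large $n$}\label{values}
\end{table}

\end{document}
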